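# ETH-Tight Complexity of Optimal Morse Matching on Triangulated Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal Morse Matching (OMM) is the problem of finding a discrete gradient with as few critical simplices as possible. Philip and Vågset solved it in $2^{O(k\log k)}n$ time on complexes of treewidth $k$. They proved this optimal under the Exponential Time Hypothesis (ETH) for 2-complexes of coface degree 4, and asked whether triangulated manifolds admit a $2^{O(k)}n^{O(1)}$-time algorithm. We show that ETH excludes $2^{o(k\log k)}n^{O(1)}$ time already for unweighted triangulations of the 3-sphere, or of any other fixed closed 3-manifold. With weights in $\{0,1\}$, the bound holds for every fixed closed PL manifold of dimension at least 3. We also prove their conjecture that it holds for 2-complexes of coface degree 3 embedded in $\mathbb R^3$. Finally, we solve Uniquely Restricted Matching on general graphs in $2^{O(k\log k)}n$ time, improving on $2^{O(k^2)}n^{O(1)}$ and answering their third question.

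**Keywords:** discrete Morse theory, triangulated manifolds, treewidth, Exponential Time Hypothesis, uniquely restricted matchings.

## 1 Introduction

Discrete Morse theory [10] shrinks a complex without changing its homotopy type. It pairs simplices with cofaces, and only the unpaired, or *critical*, simplices survive as cells. On a surface, a pairing with the fewest critical simplices can be found in linear time [16]. One might hope that the manifold condition still helps in dimension three. We show that, as far as treewidth is concerned, it does not.

> **Problem 1. Optimal Morse Matching (OMM)**
> **Input:** A finite simplicial complex $K$ with nonnegative weights on its simplices.
> **Task:** Find a Morse matching on $K$ whose critical simplices have minimum total weight.

The problem is *unweighted* if all weights are 1. OMM is NP-hard [13], and the closely related Erasability problem is W[P]-hard in the solution size, even for complexes embeddable in $\mathbb R^3$ [6]. Collapsibility of 3-complexes in $\mathbb R^3$ and shellability of 3-balls are also NP-hard [21]. These results do not determine the dependence on treewidth.

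Burton, Lewiner, Paixão and Spreer [6] began the study of OMM parameterized by treewidth $k$, with triangulated 3-manifolds as their main application and an exponent quadratic in $k$. Philip and Vågset [22] gave a $2^{O(k\log k)}n$-time algorithm for all regular CW complexes, and a matching ETH lower bound for 2-complexes in which every edge lies in at most four triangles. They left three gaps: manifolds, complexes of coface degree 3 in $\mathbb R^3$, and Uniquely Restricted Matching (URM) on general graphs. For URM their algorithm covers only bipartite graphs, and the best general bound was $2^{O(k^2)}n^{O(1)}$, due to Chaudhary, Sau and Zehavi [7].

**Remark 2.** The width of a triangulation can be measured on its Hasse diagram or on its dual graph. In fixed dimension, the treewidth of the former is linearly bounded by that of the latter [5], so the algorithm of [22] applies to both. Our lower bounds hold for the pathwidth of either graph, and hence for both treewidths.

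### 1.1 Contributions

**Optimality.** Our main result, Theorem 9, strengthens the lower bound of [22]. Under ETH there is no $2^{o(k\log k)}n^{O(1)}$-time algorithm for unweighted OMM on bounded-degree triangulations of $S^3$, or of any fixed closed 3-manifold. The same holds for 2-complexes of coface degree at most 3 linearly embedded in $\mathbb R^3$. Neither the dimension of the manifold nor the coface degree can be lowered to 2. For manifolds of dimension at least 4 we prove the bound with weights in $\{0,1\}$; the unweighted case there remains open.

**Algorithmic.** Theorem 6 solves weighted URM on all graphs in $2^{O(k\log k)}n$ time, which is optimal under ETH. URM was proposed in [22] as a candidate for needing a quadratic exponent.

**Conceptual.** It is easy to place a hard 2-complex inside a sphere, but the surrounding simplices then offer shortcuts. We control these with a fixed triangulated ball that gets no help from its boundary. Inserting copies of it lets us declare any set of edges to be paid for in advance, without changing the manifold (Proposition 16). For the algorithm, we replace the vertex orders of [22] by ultrametrics.

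## 2 Preliminaries

We write $n$ for the number of simplices of a complex or vertices of a graph. The vertex and edge sets of a complex $K$ are $V(K)$ and $E(K)$.

### 2.1 Parameterized complexity theory

**Decompositions.** We use tree and path decompositions as in [8]. A *nice* tree decomposition has empty root and leaf bags, and its other nodes introduce a vertex, introduce an edge, forget a vertex, or join two equal bags. Each edge is introduced exactly once. For a node $t$, let $X_t$ be its bag and $G_t$ the graph of the vertices and edges introduced in its subtree. For a graph of treewidth $k$, a nice decomposition of width $O(k)$ with $O(kn)$ nodes can be computed in $2^{O(k)}n$ time [14, 8].

**The source of hardness.** ETH asserts that, for some $\varepsilon>0$, 3-SAT on $m$ variables cannot be solved in time $O(2^{\varepsilon m})$. For a digraph $D$, let $\operatorname{fvs}(D)$ be the minimum number of vertices meeting all directed cycles. Call $D$ *subdivided* if it arises from a loopless digraph by subdividing every arc once.

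**Theorem 3 (cf. Bonamy et al. [4]).** *Unless ETH fails, no algorithm computes $\operatorname{fvs}(D)$ in time $2^{o(w\log w)}|D|^{O(1)}$, given a subdivided digraph $D$ and a path decomposition of width $w$.*

The result is stated for treewidth in [4]. Appendix B.1 gives a short proof of the form above.

### 2.2 Discrete Morse theory

**Morse matchings.** The Hasse diagram of $K$ has an arc from each simplex to each of its cofaces of the next dimension. A matching in it is a *Morse matching* if reversing the matched arcs leaves the diagram acyclic. If $c_i$ simplices of dimension $i$ are critical, then $K$ is homotopy equivalent to a CW complex with $c_i$ cells of dimension $i$ [10].

Two reversed arcs are never consecutive, so a directed cycle stays within two adjacent dimensions. Acyclicity can therefore be checked one level at a time. A matching of edges with triangles is acyclic exactly when it can be listed as $(e_1,\tau_1),\dots,(e_m,\tau_m)$ so that
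$$e_j\subset\tau_i\ \Longrightarrow\ j\le i. \tag{1}$$

**Erasability.** The *coface degree* of a 2-complex is the largest number of triangles on an edge. An edge is *free* if it lies in exactly one triangle. The complex is *erasable* if repeatedly removing a free edge together with its triangle removes all triangles.

> **Problem 4. Erasability**
> **Input:** A 2-complex $P$.
> **Task:** Compute $\operatorname{er}(P)$, the fewest triangles whose deletion makes $P$ erasable.

A list satisfying (1), read backwards, is an erasing sequence for its triangles, and conversely. Hence the minimum of $c_2$ is $\operatorname{er}(P)$. A spanning forest of the remaining graph simultaneously makes $c_0$ equal to the number $\beta_0(P)$ of components. Since $c_0-c_1+c_2=\chi(P)$, the unweighted optimum of OMM is
$$2\operatorname{er}(P)+2\beta_0(P)-\chi(P). \tag{2}$$

**Manifolds.** Manifolds are compact, connected and piecewise linear (PL), and triangulations are simplicial and PL. A *facet* is a top-dimensional simplex. The *stellar subdivision* at a simplex $\sigma$ of positive dimension replaces $\sigma*\operatorname{lk}\sigma$ by $z*\partial\sigma*\operatorname{lk}\sigma$, where $z$ is a new vertex. By the Alexander–Newman theorem, two PL homeomorphic complexes are related, up to isomorphism, by finitely many stellar subdivisions and their inverses [18].

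## 3 Algorithm

A matching $M$ in a graph $G$ is *uniquely restricted* if it is the only perfect matching of $G[V(M)]$. Equivalently, $G$ has no $M$-alternating cycle [11]. In the edge–triangle incidence graph of a complex, these are the matchings satisfying (1).

> **Problem 5. Uniquely Restricted Matching (URM)**
> **Input:** A graph $G$ with real edge weights.
> **Task:** Find a uniquely restricted matching of maximum weight.

**Theorem 6.** *URM can be solved in time $2^{O(k\log k)}n$ on graphs of treewidth $k$, counting arithmetic on weights at unit cost.*

### 3.1 From matchings to ultrametrics

An *ultrametric* on a finite set assigns a real *length* $\delta(x,y)$ to each unordered pair of distinct points, such that $\delta(x,z)\le\max\{\delta(x,y),\delta(y,z)\}$. Only the order of the values will matter, so we do not require positivity. By induction, no cycle has a unique longest edge.

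Arbitrary lengths on a complete graph give rise to an ultrametric, the *bottleneck distance*: the minimum, over all $x$–$y$ paths, of the largest length on the path.

Let $M$ be a matching in a graph $H$. A *certificate* for $(H,M)$ is a function $h:V(H)\to\mathbb R$ together with an ultrametric $\delta$ on $V(H)$ such that:

- **(C1)** $\delta(x,y)=h(x)=h(y)$ for every $xy\in M$;
- **(C2)** the edges of $M$ have pairwise different lengths;
- **(C3)** $\delta(x,y)<\max\{h(x),h(y)\}$ for every $xy\in E(H)\setminus M$.

**Lemma 7 (Matchings vs. ultrametrics).** *A matching $M$ in $G$ is uniquely restricted if and only if $(G[V(M)],M)$ has a certificate.*

*Proof.* Suppose there is both a certificate and an alternating cycle. By (C1) and (C3), each non-matching edge of the cycle is shorter than an adjacent matching edge of the cycle. By (C2), the cycle has a unique longest edge, which is impossible.

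Conversely, Kotzig's theorem [15] says that the unique perfect matching of a nonempty graph contains a bridge. Applying it repeatedly, list $M$ as $e_1,\dots,e_m$ so that $e_i$ is a bridge of $H_i=G[e_1\cup\dots\cup e_i]$. Put $h=i$ on both ends of $e_i$. Give length $i$ to $e_i$, length $\max\{h(x),h(y)\}-\frac12$ to every other edge $xy$, and length $m+1$ to non-edges.

Let $\delta$ be the bottleneck distance. It is at most the assigned length, so (C3) holds. Every pair with assigned length below $i$ is an edge of $H_i-e_i$. Since $e_i$ is a bridge of $H_i$, we get $\delta(e_i)=i$, which gives (C1) and (C2). ∎

We combine certificates using the standard amalgamation property of ultrametrics. Amalgamation is used in the same way in treewidth algorithms for infinite-domain constraint problems [9].

**Lemma 8 (Gluing).** *Ultrametrics $\delta_1$ on $W_1$ and $\delta_2$ on $W_2$ that agree on $Y=W_1\cap W_2$ have a common extension to an ultrametric on $W_1\cup W_2$.*

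*Proof.* Give the remaining pairs a length larger than all existing values, and take the bottleneck distance. Consider a path between $x,y\in W_1$ that avoids these long pairs. Each excursion through $W_2\setminus Y$ joins two points of $Y$, and can be replaced by that pair without raising the largest length. So the largest length is at least $\delta_1(x,y)$, and the direct pair attains this value. The same argument applies to $W_2$. ∎

### 3.2 The boundary subproblem on bags

A *partial solution* at a node $t$ consists of a set $W\subseteq V(G_t)$, a matching $M$ in $G_t[W]$ covering $W\setminus X_t$, and a certificate $(h,\delta)$ for $(G_t[W],M)$.

A *pattern* on a set $Y$ is a pair $p=(h_0,\delta_0)$ of a function and an ultrametric on $Y$ whose values together form a set $\{1,\dots,r\}$. A *state* is a tuple $s=(Y,U,p,Z)$, where $U\subseteq Y\subseteq X_t$, $p$ is a pattern on $Y$, and $Z\subseteq\{1,\dots,r\}$. A partial solution *fits* $s$ if:

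1. $W\cap X_t=Y$ and $V(M)\cap X_t=U$;
2. replacing the values that $(h,\delta)$ takes on $Y$ by their ranks gives $p$;
3. whenever one of these values is the length of an edge of $M$, its rank is in $Z$.

Thus $Z$ reserves the ranks that the matching may use. Let $c[t,s]$ be the maximum weight of a partial solution fitting $s$, or $-\infty$ if there is none. By Lemma 7, the single entry at the root is the optimum.

Write $s-v$ for the state obtained by deleting $v$, discarding the ranks that no longer occur (also from $Z$), and renumbering.

### 3.3 Dynamic program on a tree decomposition

Let $s=(Y,U,p,Z)$ be a state at $t$, and let $t'$, or $t_1$ and $t_2$, be the children of $t$. Appendix A proves the following recurrences.

**Leaf.** The empty state has value 0.

**Introduce-vertex $v$.** If $v\in U$, the value is $-\infty$. Otherwise it is $c[t',s-v]$.

**Introduce-edge $xy$.** If $\{x,y\}\not\subseteq Y$ or $\delta_0(x,y)<\max\{h_0(x),h_0(y)\}$, the value is $c[t',s]$. If $x,y\in U$ and $\delta_0(x,y)=h_0(x)=h_0(y)=j\in Z$, it is
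$$c[t',(Y,U\setminus\{x,y\},p,Z\setminus\{j\})]+\operatorname{weight}(xy).$$
In all other cases it is $-\infty$.

**Forget-vertex $v$.** Maximize $c[t',s']$ over the states $s'=(Y',U',p',Z')$ with $s'-v=s$ and $v\notin Y'\setminus U'$.

**Join.** Maximize $c[t_1,(Y,U_1,p,Z_1)]+c[t_2,(Y,U_2,p,Z_2)]$ over all partitions $U=U_1\sqcup U_2$ and $Z=Z_1\sqcup Z_2$.

### 3.4 Running time

An ultrametric is determined by a minimum spanning tree and the lengths on it. Indeed, $\delta(x,y)$ is at most the largest length on the tree path by the ultrametric inequality, and at least that length by minimality of the tree. A pattern on $b\ge1$ points therefore has fewer than $2b$ values. All patterns can be listed by running through at most $b^b(2b)^{2b}$ trees with values on their vertices and edges.

Each bag thus has $2^{O(k\log k)}$ states, and each node takes time polynomial in this number. There are $O(kn)$ nodes, and backtracking recovers the matching. This proves Theorem 6.

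## 4 ETH-optimality

**Theorem 9.** *Fix a closed manifold $N$ of dimension $d\ge3$. Unless ETH fails, none of the following can be solved in time $2^{o(k\log k)}n^{O(1)}$:*

- **(a)** *unweighted OMM on triangulations of $N$, if $d=3$;*
- **(b)** *OMM on triangulations of $N$ with weight 1 on edges and weight 0 on all other simplices;*
- **(c)** *Erasability, or unweighted OMM, on 2-complexes of coface degree at most 3 given with a linear embedding in $\mathbb R^3$.*

*Here $k$ may be the pathwidth of the Hasse diagram or, in (a) and (b), of the dual graph. The statements hold even when vertex degrees are bounded by a constant depending only on $N$.*

We first rephrase OMM as a problem about generating edges. We then show that any set of edges can be prepaid, and finally encode $\operatorname{fvs}(D)$ in a thin grid with prepaid edges.

### 4.1 From matchings to generating sets

Start with a set $S\subseteq E(K)$ of *known* edges, and apply the following rule exhaustively: if two edges of a triangle are known, the third becomes known. We say that $S$ *generates* $K$ if all edges become known. This is the weak saturation process for triangles, which Tancer and Tyomkyn [24] related to collapsibility.

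For a set $F$ of *prepaid* edges, define
$$g(K\mid F)=\min\{|S| : S\cup F\text{ generates }K\}.$$
Put $g(K)=g(K\mid\emptyset)$ and $\rho(K)=g(K)-|V(K)|+1$.

The rule never joins two components. So if $K$ is connected, every generating set contains a spanning tree. Hence $\rho(K)\ge0$, with equality exactly when some spanning tree generates $K$.

The next lemma is a form of the known reduction of OMM to the edge–triangle level [13, 6].

**Lemma 10.** *Let $K$ be a connected complex.*

1. *The minimum of $c_1$ over all Morse matchings is $\rho(K)$, and it is attained with $c_0=1$.*
2. *If $K$ is a closed 3-manifold, the minimum number of critical simplices is $2\rho(K)+2$.*

*Proof.* By (1), the edges not matched to triangles generate $K$. There are $c_1+|V(K)|-c_0$ of them and $c_0\ge1$, so $c_1\ge\rho(K)$.

Conversely, take a minimum generating set $S$. Match each edge outside $S$ to the triangle that makes it known; these pairs satisfy (1). Root a spanning tree inside $S$, and match each non-root vertex to the edge towards its parent. Then $c_0=1$ and $c_1=\rho(K)$.

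For a closed 3-manifold we have $\chi=0$, so the number of critical simplices is $2(c_1+c_3)$. Also $c_3\ge1$, because $H_3(K;\mathbb Z_2)\ne0$. It remains to extend the matching above so that $c_3=1$.

We claim that the unmatched triangles form a connected spanning subgraph of the dual graph. Otherwise some nonempty proper set of tetrahedra has a mod 2 boundary consisting only of matched triangles. This boundary is a nonzero cycle. But its last triangle $\tau_i$ in the order (1) is its only triangle containing $e_i$, a contradiction. Now root a spanning tree of this subgraph, and match each non-root tetrahedron to the triangle towards its parent. ∎

**Lemma 11.** *Let $S$ generate $K$.*

1. *(Restriction.) Let $K=K_1\cup K_2$ for subcomplexes $K_1,K_2$, and put $K_0=K_1\cap K_2$. Then $(S\cap E(K_1))\cup E(K_0)$ generates $K_1$. In particular, $S$ has at least $g(K_1\mid E(K_0))$ edges in $E(K_1)\setminus E(K_0)$.*
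2. *(Projection.) Let $\varphi:K\to K'$ be a simplicial map whose image contains all edges of $K'$. Then the edges in $\varphi(S)$ generate $K'$.*

*Proof.* For the first part, every triangle containing an edge of $E(K_1)\setminus E(K_0)$ lies in $K_1$. So the steps that produce these edges can be repeated in $K_1$.

For the second part, consider the edges of $K$ whose image is a vertex or is generated by $\varphi(S)$. This set contains $S$. It is closed under the rule, because a triangle maps to a triangle, or to a vertex, or has one edge mapped to a vertex and the other two mapped to the same edge. So it is all of $E(K)$. ∎

### 4.2 Prepaying edges

Fix $d\ge3$. We need one sphere that no spanning tree generates. For $d=3$, such spheres are known from the knot obstruction of Lickorish [17] and Benedetti [2], and [3] gives one with 18 vertices. The following variant of their argument works in every dimension.

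**Lemma 12.** *Some triangulated $d$-sphere $K$ has $\rho(K)>0$.*

*Proof.* Fix a triangulation $K_2$ of $S^{d-2}\times D^2$ whose boundary is an induced subcomplex, and let $m=|E(\partial K_2)|$. The group of a connected sum of $m$ trefoils cannot be generated by $m$ elements [12]. Spinning this knot $d-3$ times gives a knotted $(d-2)$-sphere in $S^d$ with the same group and a product neighbourhood [23].

Triangulate the neighbourhood as $K_2$. Every triangulation of the boundary of a compact PL manifold extends to the whole manifold [1], so we can triangulate the knot exterior as a complex $K_1$ with boundary $\partial K_2$. Then $K=K_1\cup K_2$ is a triangulated sphere.

Suppose a spanning tree generates $K$. Its edges in $K_1$ form a forest, so restriction gives $g(K_1)\le|V(K_1)|-1+m$, that is, $\rho(K_1)\le m$. By Lemma 10, $K_1$ is homotopy equivalent to a CW complex with one vertex and at most $m$ edges. Then $m$ elements generate the knot group, a contradiction. ∎

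Call an edge $e$ of $K$ *useless* if $g(K\mid\{e\})=g(K)$. The notion is inspired by the knotted spanning edges in collapsible balls of Lickorish and Martin [19]. We find such an edge by walking from an easy sphere to a hard one.

**Lemma 13.** *Some triangulated $d$-sphere $\Sigma$ has a useless edge.*

*Proof.* We first show that a stellar subdivision of a sphere $K$ does not increase $\rho$. Let it take place at $\sigma$ with new vertex $z$, and choose a vertex $a\in\sigma$. Add $za$ to a generating set of $K$. If $\sigma$ is an edge $ab$, let $zb$ stand in for $ab$ throughout. Triangles are destroyed in only two cases, and their rules can be simulated.

- If $\sigma=ab$, a triangle $abc$ is replaced by $zac$ and $zbc$. Since $za$ is known, each of $ac$ and $zc$ yields the other. So $zbc$ takes over the role of $abc$.
- If $\sigma=abc$, any two of its edges together with $za$ yield $zb$ and $zc$, and then the third edge.

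Thus all old edges become known. The edges at $z$ follow from $za$, since the link of $z$ is connected. We added one vertex and one generator, so $\rho$ did not increase.

The boundary of the $(d+1)$-simplex has $\rho=0$, as the edges at one vertex generate it. Connect it by stellar subdivisions and their inverses to the sphere of Lemma 12. Some step leads from a sphere $\Sigma$ with $\rho(\Sigma)=0$ to a sphere $\Sigma'$ with $\rho(\Sigma')>0$. By the above, this step is an inverse subdivision. So $\Sigma$ is the subdivision of $\Sigma'$ at some $\sigma$, with a new vertex $z$.

Choose a vertex $a\in\sigma$ and put $e=za$. Sending $z$ to $a$ is a simplicial map from $\Sigma$ onto $\Sigma'$ that takes $e$ to a vertex. By projection,
$$g(\Sigma\mid\{e\})\ \ge\ g(\Sigma')\ \ge\ |V(\Sigma')|\ =\ |V(\Sigma)|-1\ =\ g(\Sigma).$$
The opposite inequality is trivial. ∎

Next we give an edge a facet of its own. Let $f=uv$ lie in a facet $\Delta_0=\{u,v,y_1,\dots,y_{d-1}\}$ of a triangulated $d$-manifold $K$. For $i=1,\dots,d-1$, stellarly subdivide $\Delta_{i-1}$ with a new vertex $x_i$, and put $\Delta_i=(\Delta_{i-1}\setminus\{y_i\})\cup\{x_i\}$. We call this *sprouting at $f$*, and call the facet $\sigma_f=\{u,v,x_1,\dots,x_{d-1}\}$ the *bud*.

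**Lemma 14.** *The resulting complex $K^+$ contains all triangles of $K$ and is generated by $E(K)\cup E(\sigma_f)$. For every $F\subseteq E(K)$,*
$$g(K^+\mid F\cup E(\sigma_f))=g(K\mid F\cup\{f\}).$$

*Proof.* Since $d\ge3$, subdividing a facet destroys no triangle. The edges created in step $i$ are $x_iy$ with $y\in\Delta_{i-1}$. The edge $x_iu$ lies in the bud. Once all earlier edges are known, the triangles $x_iuy$ yield the others. This proves the first sentence and the inequality "$\le$".

For "$\ge$", send every $x_i$ to $u$ and fix the other vertices. A simplex containing some $x_i$ maps to a face of $\Delta_0$, so this map is simplicial. Each edge of the bud maps to $f$ or to $u$. Now apply projection. ∎

**Lemma 15.** *There is a triangulated $d$-ball $A$, whose boundary is that of a $d$-simplex, such that $g(A)=g(A\mid E(\partial A))$.*

*Proof.* Let $e$ be a useless edge of a sphere $\Sigma$, and put $\gamma=g(\Sigma)$. Sprout at $e$ and remove the interior of the bud. This leaves a ball $B$ with $e\subset\partial B$. By Lemma 14:

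- **(B1)** some set of $\gamma$ edges of $B$ makes $e$ known, and generates $B$ together with $E(\partial B)$;
- **(B2)** $g(B\mid E(\partial B))=g(\Sigma\mid\{e\})=\gamma$.

For (B1), take a minimum generating set of $\Sigma$.

Stellarly subdivide a simplex $\{w_0,\dots,w_d\}$ with a new vertex $z$. For each $i$ modulo $d+1$, replace the facet that omits $w_{i+1}$ by a copy of $B$, identifying $e$ with $zw_i$. Call the result $A$.

The $d+1$ sets from (B1) make all edges $zw_i$ known, then all edges $w_iw_j$, and then all of $A$. Conversely, by restriction and (B2), every generating set of $A$ has at least $\gamma$ edges in the interior of each copy of $B$. Hence
$$(d+1)\gamma\le g(A\mid E(\partial A))\le g(A)\le(d+1)\gamma.\qquad\blacksquare$$

Fix such a ball $A$ and put $\alpha=g(A)$. Both depend only on $d$, and are built into the reduction.

**Proposition 16 (Prepaying).** *Let $K$ be a triangulated closed $d$-manifold and $F\subseteq E(K)$. In polynomial time one can replace each facet of $K$ by a ball of bounded size with the same boundary, so that the resulting triangulation $K'$ of the same manifold satisfies*
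$$g(K')=g(K\mid F)+\alpha|F|.$$

*Proof.* Assign each $f\in F$ to a facet of $K$ containing it. For each $f$ in turn, sprout at $f$ in a current facet that contains $f$ and lies inside the assigned one. A bud contains only one edge of $K$, so no earlier bud is subdivided. At most $\binom{d+1}2$ sproutings take place in each facet of $K$.

Let $K^+$ be the result, and let $F^+$ be the set of all edges of buds. Repeated use of Lemma 14 gives $g(K^+\mid F^+)=g(K\mid F)$. Obtain $K'$ by replacing every bud with a copy of $A$.

With $\alpha$ edges per copy we generate all copies, and in particular $F^+$. Another $g(K^+\mid F^+)$ edges generate the rest of $K'$.

Conversely, let $S$ generate $K'$. Restriction to a copy of $A$ shows that $S$ has at least $\alpha$ edges in the interior of that copy. Restriction to $K^+$ minus the interiors of the buds shows that $S$ has at least $g(K^+\mid F^+)$ further edges. ∎

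### 4.3 Gadgets and obstructions

Let $D$ be a subdivided digraph with a path decomposition of width $w\ge1$. We use the fuse-and-lock mechanism of Philip and Vågset [22]. Each vertex has a fuse that burns towards its lock, and an arc $(u,v)$ lets the lock of $u$ block the fuse of $v$. They build these gadgets from surfaces. We realize them as sets of lattice points.

**Layout.** By repeating bags, we obtain an integer interval $[l_v,r_v]$ with $l_v<r_v$ for each vertex $v$, and distinct integers $t_a$ for the arcs $a$, such that:

- at most $w+1$ intervals contain any point;
- for $a=(u,v)$, the number $t_a$ is interior to the intervals of both $u$ and $v$.

All these numbers are polynomially bounded. Greedily choose lanes $\lambda(v)\in\{0,\dots,w\}$ so that intersecting intervals get different lanes. Multiply all $l_v,r_v,t_a$ by 10, and put $y_v=20\lambda(v)$.

We work in the Freudenthal triangulation of $\mathbb R^d$. Two points of $\mathbb Z^d$ are adjacent if their difference, up to sign, is a nonzero 0/1 vector. The simplices are the sets of pairwise adjacent points. We write $(x,y,z)$ for $(x,y,z,0,\dots,0)$ and $\mathbf e_i$ for the unit vectors.

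**Gates and rings.** For an arc $a=(u,v)$, put $q_a=(t_a,y_v,0)$ and $p_a=q_a-\mathbf e_1$. The edge $p_aq_a$ is the *gate* of $a$. The vertex set $R_a$ of its link is the *ring* of $a$.

**Vertex gadgets.** Give colour $u$ to the lattice points in the following sets:

- the *fuse*, which is the segment from the *spark* $(l_u,y_u,0)$ to $(r_u,y_u,0)$;
- the *return path* $(r_u,y_u,0)\to(r_u,y_u+10,0)\to(l_u,y_u+10,0)$;
- for each outgoing arc $a=(u,v)$, the ring $R_a$ and the *arm*
$$(t_a,y_u+10,0)\to(t_a,y_u+10,10)\to(t_a,y_v,10)\to(t_a,y_v,2).$$

All other vertices are *blank*. We use only the following properties, which Appendix B.2 verifies in coordinates.

**Lemma 17.** *No point receives two colours, and the following hold.*

- **(W1)** *The blank neighbours of a coloured vertex span a nonempty connected subcomplex of its link.*
- **(W2)** *Every edge with two coloured ends, other than a gate, lies in a triangle with a blank vertex.*
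- **(W3)** *Every edge between different colours joins an end of a gate to the ring of that gate.*
- **(W4)** *Let $v$ have in-degree $m$. Deleting the $m$ gates on its fuse splits the graph induced by colour $v$ into components $C_0,\dots,C_m$. The $i$-th gate has $p_a\in C_{i-1}$ and $q_a\in C_i$. The spark lies in $C_0$, and the rings of all outgoing arcs lie in $C_m$.*

We call $C_m$ the *lock* of $v$.

**Closing up.** Let $Q$ be the bounding box of the coloured points, enlarged by 10 in every direction. Let $K_0$ be the boundary of the Freudenthal triangulation of $Q\times[0,1]\subset\mathbb R^{d+1}$. It is a $d$-sphere containing $Q=Q\times\{0\}$.

Let $K$ be the connected sum of $K_0$ with a fixed triangulation of $N$, taken at a facet in $Q\times\{1\}$. Then $K$ triangulates $N$. All vertices outside $Q$ are blank, and the stars of coloured vertices are as in $\mathbb R^d$.

Let $F$ consist of the edges of $K$ that have two blank ends, have two ends of the same colour, or contain a spark.

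**Cycles as obstructions.** The next lemma plays the role of the ouroboros in [22].

**Lemma 18.** *Let $S\cup F$ generate $K$, and let $(v_1,\dots,v_\ell)$ be a directed cycle of $D$. Then some edge of $S\setminus F$ has an end coloured by one of $v_1,\dots,v_\ell$.*

*Proof.* Take indices modulo $\ell$. Let $p_iq_i$ be the gate of the arc $(v_{i-1},v_i)$. Let $T_i$ be the union of the components of colour $v_i$ that follow this gate in (W4). It contains the lock of $v_i$ and not the spark. Let $\Omega$ be the set of edges that have exactly one end in some $T_i$, excluding the $\ell$ gates $p_iq_i$.

No triangle has exactly one edge in $\Omega$. If a triangle contains none of the excluded gates, this holds because it has zero or two edges leaving each $T_i$. If it contains $p_iq_i$, its third vertex $r$ lies in the ring, and hence in $T_{i-1}$. Then both $p_ir$ and $q_ir$ are in $\Omega$. This also shows that $\Omega\ne\emptyset$.

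The rule therefore cannot produce the first known edge of $\Omega$, so $S\cup F$ meets $\Omega$. The only edge leaving $T_i$ with two ends of the same colour is $p_iq_i$. Sparks lie in no $T_i$ and, by (W3), have no neighbours of another colour. Hence $F\cap\Omega=\emptyset$. ∎

### 4.4 Correctness of the reduction

**Proposition 19.** $g(K\mid F)=\operatorname{fvs}(D)$.

*Proof.* **Forward direction.** Let $J$ be a feedback vertex set. For each $v\in J$, put into $S$ one edge from the lock of $v$ to a blank vertex. Run the rule from $S\cup F$. Call a coloured vertex *lit* if all its edges to blank vertices become known. We have four implications.

1. If one edge from a coloured vertex $x$ to a blank vertex is known, then $x$ is lit, by (W1).
2. If $x$ is lit, $y$ is coloured, and $xy$ is known and not a gate, then $y$ is lit, by (W2) and implication 1. So one lit vertex lights its whole component $C_i$.
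3. An edge between two lit vertices is known. Gates lie in $F$, and (W2) covers the other edges.
4. If $p_a$ and some $r\in R_a$ are lit, then $q_a$ is lit. Indeed, $p_ar$ is known by implication 3, the triangle $p_aq_ar$ yields $q_ar$, and implication 2 applies.

All sparks are lit, and so are the locks of the vertices in $J$. If the locks of all in-neighbours of $v$ are lit, then implications 2 and 4 light every vertex of colour $v$. Apply this first along a topological order of $D-J$, and then to the vertices of $J$.

Now every coloured vertex is lit, so all edges are known. Hence $g(K\mid F)\le|J|$.

**Backward direction.** Let $S\cup F$ generate $K$. We charge each edge of $S\setminus F$ to a vertex of $D$. An edge from colour $v$ to a blank vertex is charged to $v$. By (W3), any other edge joins the colours of the two ends of an arc. One of these ends is a subdivision vertex, and we charge the other.

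A directed cycle through a subdivision vertex contains both its neighbours. So whenever a cycle contains the colour of an end of an edge in $S\setminus F$, it contains the vertex charged for that edge. By Lemma 18, the at most $|S|$ charged vertices meet every directed cycle. ∎

For part (c) of Theorem 9, take $d=3$ and pass to dual cells. Write $\hat\sigma$ for the barycentre of $\sigma$. For an edge $e\notin F$, the *dual disc* $e^*$ consists of the triangles $\hat e\hat\tau\hat\Delta$, where $e\subset\tau\subset\Delta$ for a triangle $\tau$ and a tetrahedron $\Delta$. Put $P=\bigcup_{e\notin F}e^*$.

Every edge outside $F$ has a coloured end. So $P$ is a subcomplex of the barycentric subdivision of $Q$, and is linearly embedded in $\mathbb R^3$.

**Lemma 20.** *The complex $P$ has coface degree at most 3, and $\operatorname{er}(P)=g(K\mid F)$.*

*Proof.* A *spoke* $\hat e\hat\tau$ or $\hat e\hat\Delta$ lies in exactly two triangles of $P$, both in $e^*$. A *rim edge* $\hat\tau\hat\Delta$ lies in one triangle for each edge of $\tau$ outside $F$. This gives the degree bound. It also shows that once one triangle of a disc is gone, the rest of the disc can be erased through its spokes.

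Let $S\cup F$ generate $K$, with $S\cap F=\emptyset$. For each $e\in S$, delete one triangle of $e^*$ and erase that disc. Then follow the generating process. When a triangle $\tau$ makes $e$ known, $e^*$ is the only remaining disc on the rim edges $\hat\tau\hat\Delta$. These edges are free, so $e^*$ can be erased. Hence $\operatorname{er}(P)\le|S|$.

Conversely, suppose that deleting some triangles makes $P$ erasable. Let $S$ be the set of edges whose discs lost a triangle, and let $\Omega$ be the set of edges not generated by $S\cup F$. No triangle of $K$ has exactly one edge in $\Omega$. So the discs of $\Omega$ form an intact subcomplex in which every edge lies in at least two triangles. None of its triangles can be the first to be erased. Hence $\Omega=\emptyset$ and $g(K\mid F)\le|S|$. ∎

### 4.5 Preserving width

*Proof of Theorem 9.* Apply Proposition 16 to $(K,F)$. We obtain, in polynomial time, a triangulation $K'$ of $N$ with
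$$\rho(K')=\operatorname{fvs}(D)+\alpha|F|-|V(K')|+1.$$
By Lemma 10, the optimum in (a) or (b) determines $\operatorname{fvs}(D)$. By Proposition 19, Lemma 20 and (2), so does either optimum in (c).

It remains to bound the width. The complex $K'$ arises from $K_0$ by replacing each facet with a *piece* of bounded size and the same boundary. Since $K_0$ has bounded degree, so does $K'$.

For each integer $i$, let bag $i$ contain all simplices of those pieces whose facet has a vertex with first coordinate $i$. The second side of $Q$ has length $O(w)$, and all later sides have bounded length. Each bag therefore has size $O(w)$.

Each piece is placed in one bag or in two consecutive bags. If a simplex lies in several pieces, their facets share a vertex, so these pieces share a bag. Hence each simplex occupies an interval of bags.

Simplices adjacent in the Hasse diagram lie in a common piece. Facets adjacent in the dual graph lie in one piece or in two pieces that share a vertex. So both graphs have pathwidth $O(w)$.

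The same argument applies to the barycentric subdivision of $Q$, and hence to $P$. In every case, an algorithm with running time $2^{o(k\log k)}n^{O(1)}$ would contradict Theorem 3. ∎

## 5 Discussion

Table 1 compares the bounds. Its last row uses the edge–triangle incidence graph of $P$. This bipartite graph has maximum degree at most 3 and pathwidth $O(w)$. By (1), its largest uniquely restricted matching leaves exactly $\operatorname{er}(P)$ triangles unmatched.

| Problem | Setting | Status in [22] | Now |
|---|---|---|---|
| OMM, unweighted | $S^3$, or any fixed closed 3-manifold | no lower bound | $2^{\Theta(k\log k)}$ |
| OMM, 0/1 weights | any fixed closed manifold, $d\ge3$ | no lower bound | $2^{\Theta(k\log k)}$ |
| Erasability | coface degree $\le3$, in $\mathbb R^3$ | lower bound conjectured | $2^{\Theta(k\log k)}$ |
| URM | general graphs | upper bound $2^{O(k^2)}$ [7] | $2^{\Theta(k\log k)}$ |
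| URM | bipartite, degree $\le3$ | lower bound for degree 4 | $2^{\Theta(k\log k)}$ |

*Table 1. Dependence on treewidth. Lower bounds assume ETH. The upper bounds in the first three rows are from [22].*

**The thresholds are sharp.** Unweighted OMM on surfaces takes linear time [16]. For coface degree at most 2, $\operatorname{er}(P)$ is the number of classes of triangles, connected through shared edges, that have no free edge. So dimension 3 and coface degree 3 are the first hard cases, and both already require the full exponent $k\log k$.

**Remark 21.** The table in [22] also lacks a lower bound for Feedback Morse Matching with negative weights. With all weights $-1$, this asks for a smallest matching whose reversal makes a digraph acyclic. The usual vertex splitting settles this case. Replace each vertex $v$ of $D$ by an arc $v^-\to v^+$, and each arc $(u,v)$ by $u^+\to v^-$. The pathwidth stays $O(w)$.

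The reversed arcs must meet every cycle, so there are at least $\operatorname{fvs}(D)$ of them. Conversely, for a feedback vertex set $J$, reverse the matching $\{v^-v^+:v\in J\}$. Its ends become sinks and sources, and no cycle remains. So Theorem 3 applies.

**Conclusion.** The running time of Philip and Vågset is ETH-optimal even on the 3-sphere, and it can be achieved for URM on all graphs. Three questions remain.

- **Unit weights in higher dimensions.** Proposition 16 controls critical edges, which determine the unweighted optimum when $d=3$. Does Theorem 9(a) hold for $d\ge4$?
- **Few critical simplices.** Our spheres have large optima. Can one decide in time $2^{O(k)}n^{O(1)}$ whether a triangulated 3-sphere has a Morse matching with two critical simplices?
- **Geometric triangulations.** The ball $A$ comes from a knotted sphere, and we do not claim that it embeds linearly. Does the lower bound hold for 3-manifolds with boundary that are linearly embedded in $\mathbb R^3$?

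## A Algorithm Details

We prove the recurrences of Section 3.3. *Soundness* means that child solutions allowed by a recurrence combine into a solution fitting $s$, with the stated weight. *Completeness* means that every solution fitting $s$ restricts to such child solutions. Leaves are immediate.

### A.1 Introduce-vertex bag

*Soundness.* Let $v\notin U$, and take a solution fitting $s-v$. If $v\notin Y$, it also fits $s$. Otherwise assign increasing real values to the ranks of $p$. Ranks occurring on $Y\setminus\{v\}$ get the values they have in the solution. The others get values that occur nowhere in it, which is possible because the reals are dense and unbounded.

This defines $h(v)$ and an ultrametric on $Y$, which we glue to the solution by Lemma 8. The vertex $v$ is isolated in $G_t$, so (C1)–(C3) still hold. No new value on $Y$ is the length of a matching edge, so the result fits $s$.

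*Completeness.* The isolated vertex $v$ is unmatched, so $v\notin U$. Deleting it, if present, gives a solution fitting $s-v$.

### A.2 Introduce-edge bag

If $\{x,y\}\not\subseteq Y$, the graph $G_t[W]$ does not change. So assume $x,y\in Y$.

*Soundness.* In the first case of the recurrence, $xy$ satisfies (C3) and is added as a non-matching edge. In the second case it satisfies (C1). In the child solution, $x$ and $y$ are unmatched and rank $j$ is not reserved. So adding $xy$ to $M$ gives a matching that satisfies (C2) and fits $s$.

*Completeness.* If $xy\notin M$, then (C3) puts us in the first case. If $xy\in M$, then (C1) and the definition of fitting put us in the second. By (C2), no other matching edge has the length of $xy$. Removing $xy$ therefore gives a solution fitting the stated child state.

### A.3 Forget-vertex bag

*Soundness.* The condition $v\notin Y'\setminus U'$ says that $v$ is outside $W$ or matched. So a solution fitting $s'$ is a partial solution at $t$, and it fits $s'-v$.

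*Completeness.* A solution fitting $s$ is also a partial solution at $t'$. It determines $Y'$, $U'$ and $p'$, with $v\notin Y'\setminus U'$. Let $Z'$ consist of the ranks corresponding to $Z$, together with all ranks that disappear when $v$ is deleted. The solution fits this state $s'$, and $s'-v=s$.

### A.4 Join bag

The graphs $G_{t_1}$ and $G_{t_2}$ share no edges, and their common vertices are those of $X_t$.

*Soundness.* Take solutions fitting the two child states. Applying a strictly increasing map to all values preserves certificates and fitting. Both solutions have pattern $p$. So we can rescale the second to agree with the first on $Y$, while all its values not taken on $Y$ avoid the values of the first. Glue them by Lemma 8.

The union of the two matchings is a matching, since $U_1\cap U_2=\emptyset$. Conditions (C1) and (C3) are inherited edge by edge. A length used by both matchings would be a value taken on $Y$, with rank in $Z_1\cap Z_2=\emptyset$. So (C2) holds, and the result fits $s$.

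*Completeness.* Restrict a solution fitting $s$ to the two sides, with matchings $M_i=M\cap E(G_{t_i})$. All edges at a forgotten vertex lie on its own side, so these are partial solutions. Put $U_i=V(M_i)\cap X_t$. Let $Z_1$ consist of the ranks in $Z$ whose values are lengths of edges in $M_1$, and put $Z_2=Z\setminus Z_1$. By (C2), the restrictions fit the two child states. ∎

## B Reduction Details

### B.1 Proof of Theorem 3

We follow the idea of [4] of encoding choices in a topological order. The problem $\kappa\times\kappa$ Clique asks whether a graph on $[\kappa]\times[\kappa]$ has a clique of the form $\{(i,f(i)):i\in[\kappa]\}$. Under ETH it has no $2^{o(\kappa\log\kappa)}$-time algorithm [20].

Create *hub* vertices $b_0,\dots,b_\kappa$ and $x_1,\dots,x_\kappa$, with arcs $b_{j-1}\to b_j$ and $b_0\to x_i\to b_\kappa$. For each of the $m$ non-adjacent pairs $(i,j),(i',j')$ with $i\ne i'$, add four *test* vertices, joined to each other in both directions. They correspond to the ordered pairs
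$$(x_i,b_{j-1}),\qquad(b_j,x_i),\qquad(x_{i'},b_{j'-1}),\qquad(b_{j'},x_{i'}).$$
The test vertex for $(y,z)$ gets an arc from $y$ and an arc to $z$.

Suppose $f$ defines a clique. Order the hubs so that the $b_j$ increase and $b_{f(i)-1}<x_i<b_{f(i)}$. In each group of four, some pair $(y,z)$ has $y<z$. Keep its test vertex and delete the other three. The remaining digraph is acyclic, so $\operatorname{fvs}\le3m$.

Conversely, a feedback vertex set of size at most $3m$ contains exactly three vertices from each group and no hub. A topological order of the rest places each $x_i$ between $b_{f(i)-1}$ and $b_{f(i)}$ for some $f(i)$. For every non-adjacent pair, the surviving test vertex rules out that $f(i)=j$ and $f(i')=j'$ both hold. So $f$ defines a clique.

Subdividing every arc preserves $\operatorname{fvs}$. Put all hubs in every bag, and go through the groups one by one, adding one subdivision vertex at a time. This gives a path decomposition of width at most $2\kappa+5$, for a digraph of size $\kappa^{O(1)}$. ∎

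### B.2 Proof of Lemma 17

Distances below are in the maximum norm, so adjacent points have distance 1.

**Wires.** Call the points of fuses, return paths and arms *wire points*. They lie on the edges of the coarse grid $10\mathbb Z^3$. Vertices in the same lane have disjoint intervals. Different arms lie in different planes $x=t_a$, and an arm has height 0 only at its first point. So wires of different colours share no coarse vertex. The arm of $a$ approaches the coarse vertex $q_a$, but stops at $q_a+2\mathbf e_3$.

It follows that two adjacent wire points are consecutive on a segment, or are both next to the same bend or junction. A junction $c$ has the three wire neighbours $c-\mathbf e_1$, $c+\mathbf e_1$ and $c+\mathbf e_3$, of which only the first and last are adjacent. Hence each wire point has at most three wire neighbours, all of its own colour.

**Rings.** Consider a gate $pq$, where $q=p+\mathbf e_1$. Let $O$ be the set of nonzero 0/1 vectors with first coordinate 0. The common neighbours of $p$ and $q$ form the ring
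$$R=(q+O)\cup(p-O).$$
It spans a $(d-2)$-sphere, which is connected since $d\ge3$. Different rings lie within distance 1 of different coarse vertices, so they are disjoint and non-adjacent.

The only wire points within distance 2 of $q$ are $q+j\mathbf e_1$ with $|j|\le2$, and $q+2\mathbf e_3$. None of them is in $R$. By the adjacency rule, a point of $R$ is adjacent to $q+j\mathbf e_1$ exactly when $j\in\{-1,0\}$. The only neighbour of $q+2\mathbf e_3$ in $R\cup\{p,q\}$ is $q+\mathbf e_3$.

So each ring is attached to the end of its arm, and otherwise touches only its gate. This proves that the colour classes are disjoint, and gives (W3) and (W4). It also shows that a coloured vertex outside all rings and gates has at most three coloured neighbours.

**Property (W1).** The neighbours of $p$ are $p\pm\mathbf e_1$ and the points of $R$ and $R-\mathbf e_1$. The blank ones are exactly those of $R-\mathbf e_1$. They span the link of the edge from $p-\mathbf e_1$ to $p$, which is connected. In the same way, the blank neighbours of $q$ form $R+\mathbf e_1$.

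Let $x$ be any other coloured vertex, and let $C$ be the subcomplex of $\operatorname{lk}x$ spanned by its coloured neighbours. If $x\in R$, then $C$ is a cone with apex $p$, possibly with the extra isolated point $q+2\mathbf e_3$. Otherwise $C$ is the clique complex of a graph with at most three vertices.

In both cases all components of $C$ are contractible, so $H^{d-2}(C)=0$ and $C\neq\operatorname{lk}x$. By Alexander duality in the $(d-1)$-sphere $\operatorname{lk}x$, the complement of $C$ is connected. It is nonempty, and it deformation retracts onto the subcomplex spanned by the blank neighbours.

**Property (W2).** Let $xy$ be an edge with coloured ends that is not a gate. Its link is a $(d-2)$-sphere, so it has at least three vertices and is not a cone. If one end lies outside all rings and gates, then at most two vertices of the link are coloured, and we are done.

Otherwise $x,y\in R\cup\{p,q\}$ for a single gate, say with $x\in R$. Their coloured common neighbours also lie in this set, because $q+2\mathbf e_3$ has only one neighbour in it. One of $p,q$ differs from $y$. That vertex is a common neighbour of $x$ and $y$, and it is adjacent to all their other coloured common neighbours. So the coloured vertices of the link span a cone, and the link must also contain a blank vertex. ∎
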